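# On the Disjointness Properties of Convolution Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_1,\dots,\phi_q$ be entire functions of exponential type on $\mathbb C^n$, and let $\phi_j(D)$ be the corresponding convolution operators on the space of entire functions. It is shown that these operators are disjoint hypercyclic if and only if no two of $1,\phi_1,\dots,\phi_q$ are proportional. In that case they are disjoint mixing and have a disjoint frequently hypercyclic vector of exponential type. It is also shown that a mixing action of $\mathbb N^d$ by convolution operators is mixing of all orders.

## 1. Introduction

A *convolution operator* is a continuous linear operator that commutes with translations on the space $\mathcal H$ of entire functions on $\mathbb C^n$. Here $\mathcal H$ has the topology of uniform convergence on compact sets. Put $D=(\partial_1,\dots,\partial_n)$. The convolution operators are exactly the operators
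$$\phi(D)=\sum_\gamma c_\gamma D^\gamma ,$$
where $\phi(x)=\sum c_\gamma x^\gamma$ is an entire function of exponential type. We call such a function a *symbol*. A theorem of G. Godefroy and J. H. Shapiro states that if $\phi$ is not constant, then $\phi(D)$ is *hypercyclic*, that is, it has a dense orbit. (For these facts, see [8].)

Let $T_1,\dots,T_q$ be operators on $\mathcal H$. The *joint orbit* of $u\in\mathcal H$ is the sequence
$$(T_1^mu,\dots,T_q^mu)\qquad(m=0,1,2,\dots).$$
If it is dense in $\mathcal H^q$, then $u$ is called *disjoint hypercyclic* (*d-hypercyclic*). If it visits each nonempty open set at a set of times of positive lower density, then $u$ is called *d-frequently hypercyclic*. The same terms are applied to the tuple when such a vector exists. The tuple is *d-mixing* if, for all nonempty open sets $V_0,\dots,V_q$,
$$V_0\cap T_1^{-m}V_1\cap\dots\cap T_q^{-m}V_q\neq\emptyset$$
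for all large $m$. By Baire's theorem, the d-hypercyclic vectors of a d-mixing tuple form a residual set.

Disjointness was introduced by L. Bernal-González [3] and by J. Bès and A. Peris [6]. The eigenvector method used in those papers gives the following sufficient condition.

**Theorem A.** *Suppose that $n=1$, that $\phi_0=1$, and that $\phi_1,\dots,\phi_q$ are symbols. Suppose also that for each $i=0,\dots,q$ there is a point at which $|\phi_i|>|\phi_j|$ for all $j\ne i$. Then $(\phi_1(D),\dots,\phi_q(D))$ is d-hypercyclic.*

*Remark.* The hypothesis fails in very simple cases. For $(D-2,D+2)$ there is no point at which both symbols have modulus less than $1$. For $(D-1,D,D+1)$ the middle symbol never has the largest modulus.

For the frequent version of the notion there is the following theorem of F. Bayart, S. Grivaux, É. Matheron and Q. Menet [2].

**Theorem B.** *Suppose that $n=1$ and $a\ne0$. Then the pair formed by $D$ and the translation $e^{aD}$ is d-frequently hypercyclic.*

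*Remarks.* (1) A single nonscalar convolution operator is frequently hypercyclic, by a theorem of A. Bonilla and K.-G. Grosse-Erdmann [7].

(2) Bès, Martin, Peris and Shkarin [5] proved that distinct nontrivial translations have d-hypercyclic vectors of exponential type zero. They also constructed a mixing operator $T$ on Hilbert space such that $(T,T^2)$ is not d-mixing.

These results leave the problem of deciding which tuples of convolution operators are disjoint. As far as we know, it has remained open even for polynomial symbols in one variable. We solve it for all symbols and all $n$. Two functions are called *proportional* if they are linearly dependent.

**Theorem 1.1.** *Suppose that $\phi_1,\dots,\phi_q$ are symbols. Then the following are equivalent.*

1. *$(\phi_1(D),\dots,\phi_q(D))$ is d-hypercyclic.*
2. *$(\phi_1(D),\dots,\phi_q(D))$ is d-mixing.*
3. *No two of the functions $1,\phi_1,\dots,\phi_q$ are proportional.*

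Thus no condition on the moduli of the symbols is needed. The next theorem allows the operators to be composed with one another and iterated at unrelated rates.

Let $\psi_1,\dots,\psi_d$ be nonzero symbols, and let $\mathbb N=\{0,1,2,\dots\}$. For $\mathbf m\in\mathbb N^d$ put $\psi^{\mathbf m}=\psi_1^{m_1}\cdots\psi_d^{m_d}$ and $T^{\mathbf m}=\psi^{\mathbf m}(D)$. We call this action *mixing of order $q$* if the following holds for all nonempty open sets $V_0,\dots,V_q$: whenever the mutual distances of $\mathbf m_0,\dots,\mathbf m_q$ are large enough, there is a $u$ with $T^{\mathbf m_j}u\in V_j$ for all $j$.

**Theorem 1.2.** *Suppose that $\psi_1,\dots,\psi_d$ are nonzero symbols. Then the following are equivalent.*

1. *The action $\mathbf m\mapsto T^{\mathbf m}$ is mixing of order $1$.*
2. *It is mixing of every order.*
3. *The maps $\nabla\psi_1/\psi_1,\dots,\nabla\psi_d/\psi_d$ are linearly independent over $\mathbb R$.*

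This is an analogue of the theorem of K. Schmidt and T. Ward [10] on mixing $\mathbb Z^d$-actions by automorphisms of compact connected abelian groups. Our last theorem extends Theorem B to every tuple for which its conclusion can hold.

**Theorem 1.3.** *Suppose that $\phi_1,\dots,\phi_q$ are symbols and that no two of $1,\phi_1,\dots,\phi_q$ are proportional. Then every nonempty open subset of $\mathcal H$ contains a function of exponential type which is d-frequently hypercyclic for $(\phi_1(D),\dots,\phi_q(D))$.*

The proofs share one ingredient with the work of M.-H. Kim and Y.-O. Kim on the Pólya–Wiman property. Their Theorem 2.1 in [9] shows that, up to a scalar factor, $\phi(D)^m$ moves a polynomial by the *drift* $m\phi'(0)/\phi(0)$, and that all its other effects take place on a scale $o(m)$. Here the drift is taken at a generic point instead of the origin. Nonproportional symbols have different drifts there, so each operator can be given its own component of $u$. Norms of local power series, which resemble estimates in [9], then show that the unwanted contributions of the other components can be cancelled. Exponentially weighted sums of eigenvectors, chosen from the local behavior of $\log|\phi|$, were used for a different problem by Bayart [1].

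Section 2 contains an interpolation theorem, from which Theorems 1.1 and 1.2 are deduced. In Section 3 we combine it with a diagonal construction to prove Theorem 1.3. Section 4 gives consequences for arbitrary tuples, for other spaces, and for zeros.

## 2. Proof of Theorems 1.1 and 1.2

For a vector or multi-index $z$, we write $|z|$ for the sum of the moduli of its coordinates. We put $\lambda\cdot z=\sum\lambda_iz_i$ and $e_\lambda(z)=e^{\lambda\cdot z}$. For $r>0$ let $E_r$ be the Banach space of entire functions $f$ such that
$$\|f\|_r=\sup_\gamma |D^\gamma f(0)|\,r^{-|\gamma|}<\infty .$$
It contains the polynomials, and
$$|f(z)|\le\|f\|_r\,e^{r|z|},\qquad \|f\|_s\le\|f\|_r\quad(s\ge r).\tag{2.1}$$
In particular, the members of $E_r$ are of exponential type, and convergence in $E_r$ implies convergence in $\mathcal H$.

For a power series $\chi=\sum c_\gamma x^\gamma$ put $[\chi]_r=\sum|c_\gamma|r^{|\gamma|}$. Since $\|D^\gamma f\|_r\le r^{|\gamma|}\|f\|_r$, we have
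$$\|\chi(D)f\|_r\le[\chi]_r\|f\|_r,\qquad[\chi_1\chi_2]_r\le[\chi_1]_r[\chi_2]_r.\tag{2.2}$$
Thus $\chi(D)$ acts on $E_r$ for every entire function $\chi$, whatever its growth.

We also use a standard fact. If no nonzero entire function vanishes on a set $\Lambda\subset\mathbb C^n$, then the functions $e_\lambda$, $\lambda\in\Lambda$, span a dense subspace of $\mathcal H$. Indeed, if a continuous functional $\mu$ annihilates them, then the entire function $\lambda\mapsto\mu(e_\lambda)$ is zero, so $\mu$ annihilates every monomial.

Let $\psi_1,\dots,\psi_d$ be nonzero entire functions, and define $\psi^{\mathbf m}$ and $T^{\mathbf m}$ as before. The set $G$ on which none of them vanishes is open, dense and connected. For $\theta\in\mathbb R^d$ define on $G$
$$\ell_\theta=\sum_{l=1}^d\theta_l\log|\psi_l|,\qquad \omega_\theta=\sum_{l=1}^d\theta_l\frac{\nabla\psi_l}{\psi_l}.$$
We call the holomorphic map $\omega_\theta:G\to\mathbb C^n$ the *drift* of $\theta$. The proofs of the next two theorems are postponed to the end of the section.

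**Theorem 2.1.** *Suppose that $q\geq1$, that $\theta_0,\dots,\theta_q\in[0,\infty)^d$ have distinct drifts, and that $\rho>0$. Then there are positive constants $\delta,C,N_0$ and $\sigma\ge\rho$ with the following property. If $N\ge N_0$, and if $\mathbf m_j\in\mathbb N^d$ and $f_j\in E_\rho$ satisfy*
$$|\mathbf m_j-N\theta_j|\le\delta N,\qquad\|f_j\|_\rho\le M\qquad(j=0,\dots,q),$$
*then there is a $u\in E_\rho$ such that*
$$\|u\|_\rho\le Me^{CN},\qquad\|T^{\mathbf m_j}u-f_j\|_\sigma\le Me^{-N}\qquad(j=0,\dots,q).$$

**Theorem 2.2.** *Under the same assumptions on $\theta_0,\dots,\theta_q$ and $\rho$, there are points $\lambda_0,\dots,\lambda_q\in G$ with $|\lambda_j|<\rho/2$, and numbers $s_0,\dots,s_q\ge0$, such that*
$$\ell_{\theta_i}(\lambda_j)-s_j<\ell_{\theta_i}(\lambda_i)-s_i\qquad(i\ne j).$$

**Corollary.** *Suppose that $\phi_1,\dots,\phi_q$ are entire functions, that no two of $1,\phi_1,\dots,\phi_q$ are proportional, and that $\rho>0$. Put $T_0=I$ and $T_j=\phi_j(D)$. Then there are positive constants $C,N_0$ and $\sigma\ge\rho$ such that, for every integer $N\ge N_0$ and all $f_0,\dots,f_q$ with $\|f_j\|_\rho\le M$, there is a $u$ with*
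$$\|u\|_\rho\le Me^{CN},\qquad\|T_j^Nu-f_j\|_\sigma\le Me^{-N}\qquad(j=0,\dots,q).$$

To obtain the corollary, take $d=q$, $\psi_j=\phi_j$, $\theta_0=0$, and let $\theta_1,\dots,\theta_q$ be the unit vectors. The drifts are $0$ and $\nabla\phi_j/\phi_j$. They are distinct, because two functions with the same logarithmic gradient on $G$ are proportional.

*Proof of Theorem 1.1.* We have already noted that (2) implies (1).

Suppose that (3) fails. If $\phi_j$ is constant, then every orbit of $\phi_j(D)$ lies in a line. If $\phi_i$ and $\phi_j$ are proportional, then $\phi_i(D)^mu$ and $\phi_j(D)^mu$ are linearly dependent for all $m$ and $u$, and the dependent pairs form a proper closed subset of $\mathcal H^2$. In either case (1) fails.

Suppose that (3) holds, and let $V_0,\dots,V_q$ be nonempty open sets. Choose polynomials $f_j\in V_j$. The corollary, with $\rho=1$, gives functions $u_N$ such that $T_j^Nu_N\to f_j$ in $\mathcal H$ for $j=0,\dots,q$. Hence $u_N\in\bigcap_{j=0}^qT_j^{-N}V_j$ for all large $N$, which proves (2). $\square$

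*Proof of Theorem 1.2.* Clearly (2) implies (1).

Suppose that (3) holds, so that distinct vectors $\theta$ have distinct drifts. We first prove the following assertion by induction on $q$.

> Let $f_0,\dots,f_q$ be polynomials. Let $\mathbf m_0(k),\dots,\mathbf m_q(k)$ be sequences in $\mathbb N^d$ whose mutual distances tend to infinity, and whose coordinatewise minimum is $0$ for each $k$. Put $N_k=\max_j|\mathbf m_j(k)|$. Then along a subsequence there are $u_k\in E_1$ such that $\|u_k\|_1\le e^{O(N_k+1)}$ and $T^{\mathbf m_j(k)}u_k\to f_j$ in $\mathcal H$ for all $j$.

If $q=0$, then $\mathbf m_0(k)=0$ and we take $u_k=f_0$.

Let $q\ge1$. Then $N_k\to\infty$, and we may assume that each $\mathbf m_j(k)/N_k$ converges. The limits are not all equal, since their coordinatewise minimum is $0$ and one of them has norm $1$. Divide the indices into classes $J$ according to the limit, which we denote by $\theta_J$. Let $\mathbf b_J(k)$ be the coordinatewise minimum of the $\mathbf m_j(k)$ with $j\in J$, and put $\mathbf m_j'(k)=\mathbf m_j(k)-\mathbf b_J(k)$. Then
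$$\mathbf b_J(k)/N_k\to\theta_J,\qquad|\mathbf m'_j(k)|=o(N_k).$$

Each class has at most $q$ members. By the induction hypothesis, along a subsequence there are $g_{J,k}$ such that
$$\|g_{J,k}\|_1\le e^{o(N_k)},\qquad T^{\mathbf m_j'(k)}g_{J,k}\to f_j\quad(j\in J).$$
Theorem 2.1, applied to the vectors $\theta_J$ with $\rho=1$, gives for large $k$ a function $u_k$ with $\|u_k\|_1\le e^{O(N_k)}$ and
$$\|T^{\mathbf b_J(k)}u_k-g_{J,k}\|_\sigma\le e^{-N_k+o(N_k)}\quad\text{for all }J.$$
By (2.2), the norm of $T^{\mathbf m_j'(k)}$ on $E_\sigma$ is at most $e^{o(N_k)}$. Applying this operator, we obtain $T^{\mathbf m_j(k)}u_k\to f_j$. This proves the assertion.

Now suppose that (2) fails. Then there are nonempty open sets $V_j$, and sequences $\mathbf m_j(k)$ whose mutual distances tend to infinity, such that $\bigcap_j(T^{\mathbf m_j(k)})^{-1}V_j$ is empty for all $k$. Let $\mathbf b(k)$ be the coordinatewise minimum of the $\mathbf m_j(k)$. By the assertion, the open set
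$$\bigcap_j\big(T^{\mathbf m_j(k)-\mathbf b(k)}\big)^{-1}V_j$$
is nonempty for some $k$. The range of $T^{\mathbf b(k)}$ contains $e_\lambda$ for every $\lambda\in G$, so it is dense and meets this set. This is a contradiction, and so (3) implies (2).

Finally, suppose that (3) fails, so that $\omega_\theta\equiv0$ for some nonzero $\theta\in\mathbb R^d$. Fix $a\in G$. For $v\in\mathbb C^n$ and $\zeta_0\in\mathbb C$, let $\nu_l(v,\zeta_0)$ be the order of vanishing of $\zeta\mapsto\psi_l(a+\zeta v)$ at $\zeta_0$. Put
$$W=\Big\{\kappa\in\mathbb R^d:\ \sum_l\kappa_l\,\nu_l(v,\zeta_0)=0\text{ for all }v,\zeta_0\Big\}.$$
Taking residues in the identity $\omega_\theta(a+\zeta v)\cdot v=0$, we see that $\theta\in W$. Since $W$ is defined by equations with integer coefficients, it is spanned by $W\cap\mathbb Z^d$. Hence for $t=1,2,\dots$ there are $\mathbf k=\mathbf k(t)\in W\cap\mathbb Z^d$ such that $\mathbf k-t\theta$ is bounded.

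Write $\mathbf k=\mathbf k^+-\mathbf k^-$ with $\mathbf k^\pm\in\mathbb N^d$. On each complex line through $a$, the functions $\psi^{\mathbf k^+}$ and $\psi^{\mathbf k^-}$ are of exponential type and have the same zeros. By Hadamard's theorem their quotient on that line has the form $ce^{\beta\zeta}$. Its value and logarithmic derivative at $a$ determine $c$ and $\beta$. It follows that
$$\psi^{\mathbf k^+}=c'e_b\,\psi^{\mathbf k^-},\qquad c'\ne0,\qquad b=\omega_{\mathbf k}(a)=\omega_{\mathbf k-t\theta}(a).$$
Thus $T^{\mathbf k^+}u(z)=c'\,T^{\mathbf k^-}u(z+b)$, and $|b|\le R$ for some $R$ independent of $t$.

Let $V_0$ consist of the functions with $|f-1|<1$ on $|z|\le R+1$. Let $V_1$ consist of those with $|f(z)-z_1|<1$ on $|z|\le1$. By Rouché's theorem, each member of $V_1$ has a zero in $|z|<1$. Hence $T^{\mathbf k^-}u\in V_0$ implies $T^{\mathbf k^+}u\notin V_1$. Since $|\mathbf k^+-\mathbf k^-|\to\infty$, (1) fails. $\square$

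The proof of Theorem 2.1 requires three more estimates. Let $P_Lf$ be the sum of the terms of degree less than $L$ in the Taylor series of $f$ at $0$.

**Lemma 2.3.** *Suppose that $0<r\le s$ and that $L$ is a positive integer.*

1. *If $r+|\lambda|\le s$, then $\|e_\lambda f\|_s\le\|f\|_r$.*
2. *$\|P_Lf\|_r\le(s/r)^L\|f\|_s$.*
3. *If $P_Lf=0$, then $\|f\|_s\le(r/s)^L\|f\|_r$.*

*Proof.* We have $D^\gamma(e_\lambda f)(0)=(\lambda+D)^\gamma f(0)$, whose modulus is at most $(|\lambda|+r)^{|\gamma|}\|f\|_r$. This gives (1). In (2) only the derivatives with $|\gamma|<L$ occur, and in (3) only those with $|\gamma|\ge L$. Both therefore follow from the definition of the norms. $\square$

*Proof of Theorem 2.1.* We may assume that $M=1$. Let $\lambda_j$ and $s_j$ be as in Theorem 2.2, write $\ell_i=\ell_{\theta_i}$, and choose $\eta>0$ such that
$$\ell_i(\lambda_j)-s_j\le\ell_i(\lambda_i)-s_i-4\eta\qquad(i\neq j).\tag{2.3}$$

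As $r\to0$, we have $[\psi_l(\lambda_j+\cdot)]_r\to|\psi_l(\lambda_j)|$ and $[1/\psi_l(\lambda_j+\cdot)]_r\to1/|\psi_l(\lambda_j)|$. By (2.2), we can therefore choose $r\in(0,\rho/2)$ and $\delta\in(0,1)$ so that $|\mathbf m_i-N\theta_i|\le\delta N$ implies
$$[\psi^{\mathbf m_i}(\lambda_j+\cdot)]_r\le e^{N(\ell_i(\lambda_j)+\eta)},\qquad[1/\psi^{\mathbf m_i}(\lambda_i+\cdot)]_r\le e^{N(-\ell_i(\lambda_i)+\eta)}\tag{2.4}$$
for all $i$ and $j$. Put $K=2\rho/r$. Keeping $r$ fixed, decrease $\delta$ so that $K^\delta\le e^\eta$. With $L=\lceil\delta N\rceil$ we then have
$$K^L\le Ke^{\eta N}.\tag{2.5}$$

Let $\Pi$ be the space of polynomials of degree less than $L$, with the norm $\|\cdot\|_r$. We look for $u$ in the form
$$u=\sum_{j=0}^qe^{-s_jN}e_{\lambda_j}h_j\qquad(h_j\in\Pi),$$
and require that
$$P_L\big(e_{-\lambda_i}(T^{\mathbf m_i}u-f_i)\big)=0\qquad(i=0,\dots,q).\tag{2.6}$$
Since $\chi(D)(e_\lambda h)=e_\lambda\,\chi(\lambda+D)h$, this is the linear system
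$$\sum_{j=0}^qA_{ij}h_j=P_L(e_{-\lambda_i}f_i)\qquad(i=0,\dots,q),$$
where the operators $A_{ij}:\Pi\to\Pi$ are given by
$$A_{ij}h=e^{-s_jN}P_L\big(e_{\lambda_j-\lambda_i}\,\psi^{\mathbf m_i}(\lambda_j+D)h\big).$$

We have $r+|\lambda_j-\lambda_i|\le2\rho$. Hence parts (1) and (2) of Lemma 2.3 with $s=2\rho$, together with (2.2), (2.4) and (2.5), give
$$\|A_{ij}\|\le Ke^{N(\ell_i(\lambda_j)-s_j+2\eta)}.$$
On the diagonal we have $A_{ii}=e^{-s_iN}\psi^{\mathbf m_i}(\lambda_i+D)$, because this operator preserves $\Pi$. It is inverted on $\Pi$ by means of the power series $1/\psi^{\mathbf m_i}(\lambda_i+\cdot)$. By (2.2) and (2.4),
$$\|A_{ii}^{-1}\|\le e^{N(s_i-\ell_i(\lambda_i)+\eta)}.$$
It now follows from (2.3) that
$$\|A_{ii}^{-1}A_{ij}\|\le Ke^{-\eta N}\qquad(i\ne j).$$

Choose $N_0\ge1$ with $qKe^{-\eta N_0}\le1/2$, and let $N\ge N_0$. After its $i$-th equation is multiplied by $A_{ii}^{-1}$, the system can be solved by a Neumann series in $\Pi^{q+1}$ with the maximum norm. Lemma 2.3 and (2.5) also give $\|P_L(e_{-\lambda_i}f_i)\|_r\le Ke^{\eta N}$. Therefore
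$$\max_j\|h_j\|_r\le2K\max_ie^{N(s_i-\ell_i(\lambda_i)+2\eta)}.$$
Since $s_j\ge0$ and $r+|\lambda_j|\le\rho$, we obtain $\|u\|_\rho\le e^{CN}$, where $C>0$ does not depend on $N$, the $\mathbf m_j$ or the $f_j$.

It remains to estimate $F_i=T^{\mathbf m_i}u-f_i$. We have $|\mathbf m_i|\le(|\theta_i|+1)N$, so (2.2) gives $\|F_i\|_\rho\le e^{C'N}$ with another such constant $C'>0$. By (2.6), $F_i$ vanishes at the origin to order at least $L$. Put $\sigma=\rho\,e^{(C'+1)/\delta}$. Then Lemma 2.3(3) gives
$$\|F_i\|_\sigma\le(\rho/\sigma)^{\delta N}e^{C'N}=e^{-N}.\qquad\square$$

*Proof of Theorem 2.2.* The drifts are distinct holomorphic maps on the connected dense open set $G$. Hence there is an $a\in G$ with $|a|<\rho/2$ at which the vectors $\alpha_i=\omega_{\theta_i}(a)$ are distinct. We have
$$\ell_{\theta_i}(a+x)=\ell_{\theta_i}(a)+\operatorname{Re}(\alpha_i\cdot x)+O(|x|^2)\qquad(x\to0).$$
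Denote the Euclidean norm by $|\cdot|_2$. For small $t>0$ put
$$\lambda_j=a+t\overline{\alpha_j},\qquad s_j=\frac t2|\alpha_j|_2^2.$$
(This is the usual way of describing a Voronoi diagram by tangent planes of a paraboloid.) Then
$$\ell_{\theta_i}(\lambda_j)-s_j=\ell_{\theta_i}(a)+\frac t2\big(|\alpha_i|_2^2-|\alpha_i-\alpha_j|_2^2\big)+O(t^2).$$
If $t$ is small enough, then $\lambda_j\in G$, $|\lambda_j|<\rho/2$, and for each $i$ the right-hand side has a strict maximum at $j=i$. $\square$

## 3. Proof of Theorem 1.3

The corollary in Section 2 prescribes the joint orbit at a single time $N$. Its error is exponentially small, so it also controls a block of times of length proportional to $N$. We first show that such blocks can be placed along a geometric progression. As before, $T_j=\phi_j(D)$.

**Lemma 3.1.** *Suppose that $\phi_1,\dots,\phi_q$ and $\rho$ are as in the corollary to Theorem 2.1. Then there are $\sigma\ge\rho$, $\epsilon\in(0,1)$ and an integer $Q\ge2$ with the following property. Let $N_1$ be a sufficiently large integer, put $N_k=Q^{k-1}N_1$, and suppose that*
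$$\|u_0\|_\rho\le e^{N_1/2},\qquad\|v_{k,j}\|_\rho\le e^{N_k/2}\qquad(k\ge1;\ j=1,\dots,q).$$
*Then there is a $u\in E_\sigma$ such that $\|u-u_0\|_\sigma\le2e^{-N_1/2}$ and*
$$\|T_j^{N_k+i}u-T_j^iv_{k,j}\|_\sigma\le3e^{-N_k/4}\qquad(k\ge1;\ j=1,\dots,q;\ 0\le i\le\epsilon N_k).\tag{3.1}$$

*Proof.* Let $C,N_0,\sigma$ be given by the corollary. Choose $\beta\ge1$ with $[\phi_j]_\sigma\le e^\beta$ for all $j$, and put $\epsilon=1/(4\beta)$. Let $Q$ be an integer with $Q\ge2\max\{C,\beta\}+1$, and let $N_1\ge\max\{N_0,2\}$.

Suppose that $u_{k-1}$ has been defined and that $\|u_{k-1}\|_\rho\le e^{N_k/2}$. Apply the corollary with $N=N_k$, $f_0=u_{k-1}$, $f_j=v_{k,j}$ and $M=e^{N_k/2}$. We obtain $u_k$ such that
$$\|u_k\|_\rho\le e^{(C+1/2)N_k}\le e^{N_{k+1}/2}$$
and
$$\|u_k-u_{k-1}\|_\sigma\le e^{-N_k/2},\qquad\|T_j^{N_k}u_k-v_{k,j}\|_\sigma\le e^{-N_k/2}.$$
The first inequality allows the induction to continue. The second shows that $u_k$ converges in $E_\sigma$ to a function $u$, and that $\|u-u_k\|_\sigma\le2e^{-N_{k+1}/2}$ for all $k\ge0$.

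For $0\le i\le\epsilon N_k$, write
$$T_j^{N_k+i}u-T_j^iv_{k,j}=T_j^i\big(T_j^{N_k}u_k-v_{k,j}\big)+T_j^{N_k+i}(u-u_k).$$
By (2.2), the norm of the right-hand side in $E_\sigma$ is at most
$$e^{N_k/4}e^{-N_k/2}+2e^{(\beta+1/4)N_k}e^{-QN_k/2}\le3e^{-N_k/4}.\qquad\square$$

The targets $v_{k,j}$ will be periodic points. Their density is due to Godefroy and Shapiro [8]. We include the argument because we need them all to lie in one space $E_\rho$.

**Lemma 3.2.** *Suppose that $\phi$ is a nonconstant entire function. Then there is a bounded set $\Lambda\subset\mathbb C^n$ such that $\phi(\lambda)$ is a root of unity for every $\lambda\in\Lambda$, and no nonzero entire function vanishes on $\Lambda$.*

*Proof.* The restriction of $\phi$ to some complex line is nonconstant. Its range is open, connected and dense, and so contains an arc of the unit circle. It has only countably many critical values. Hence there is an $a$ with $|\phi(a)|=1$ and $\nabla\phi(a)\ne0$.

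Let $\Lambda$ be the set of points $\lambda$ with $|\lambda-a|<1$ at which $\phi(\lambda)$ is a root of unity. Near $a$ we can take $\phi$ as the first coordinate of a holomorphic chart. The roots of unity accumulate at $\phi(a)$. By the identity theorem in the first coordinate, an entire function that vanishes on $\Lambda$ vanishes near $a$, and hence everywhere. $\square$

**Corollary.** *If $\phi$ is a nonconstant symbol, then for all large $\rho$ the periodic points of $\phi(D)$ that belong to $E_\rho$ are dense in $\mathcal H$.*

*Proof.* The span of the $e_\lambda$, $\lambda\in\Lambda$, is dense and consists of periodic points. It lies in $E_\rho$ as soon as $|\lambda|\le\rho$ on $\Lambda$. $\square$

*Proof of Theorem 1.3.* Choose $\rho$ so that the last corollary applies to each $\phi_j$. Then there is a sequence $w_1,w_2,\dots$ in $E_\rho^{\,q}$ which is dense in $\mathcal H^q$ and consists of periodic points of $T_1\oplus\dots\oplus T_q$. Let $\sigma,\epsilon,Q$ be given by Lemma 3.1.

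Let $V_0\subset\mathcal H$ be a nonempty open set, and choose a polynomial $u_0\in V_0$. Take $N_1$ large enough for Lemma 3.1, and also so large that $\|u_0\|_\rho\le e^{N_1/2}$ and that $\|u-u_0\|_\sigma\le2e^{-N_1/2}$ implies $u\in V_0$.

For each $k\ge1$ there is a unique $p\geq1$ such that $k\equiv2^{p-1}\pmod{2^p}$. Put $(v_{k,1},\dots,v_{k,q})=w_p$ if every component of $w_p$ has norm at most $e^{N_k/2}$ in $E_\rho$, and put it equal to $0$ otherwise. Let $u$ be the function given by Lemma 3.1. It belongs to $V_0$, and it is of exponential type by (2.1).

Let $V\subset\mathcal H^q$ be a nonempty open set. Choose $p$ with $w_p\in V$, and let $\nu$ be a period of $w_p$. For all large $k\equiv2^{p-1}\pmod{2^p}$, the $k$-th target is $w_p$, and (3.1) shows that
$$(T_1^{N_k+i}u,\dots,T_q^{N_k+i}u)\in V$$
whenever $0\le i\le\epsilon N_k$ and $\nu$ divides $i$. This gives at least $\epsilon N_k/\nu$ visits to $V$ up to time $2N_k$.

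Given a large $m$, take the largest $k$ in this residue class with $2N_k\le m$. Then $m<2Q^{2^p}N_k$. Hence the set of visiting times has lower density at least
$$\frac{\epsilon}{2\nu Q^{2^p}}>0.\qquad\square$$

## 4. Some Consequences of Theorems 1.1 and 2.1

We begin with nonconstant symbols $\phi_1,\dots,\phi_q$, some of which may be proportional. From each proportionality class choose a member $\psi_l$ of largest modulus, so that $\phi_j=c_j\psi_{l(j)}$ with $0<|c_j|\le1$. Let $\Gamma$ be the set of limit points of the sequence $(c_1^m,\dots,c_q^m)$, and put
$$X=\big\{(\gamma_1f_{l(1)},\dots,\gamma_qf_{l(q)}):\ \gamma\in\Gamma,\ f_l\in\mathcal H\big\}.$$
Every limit point of every joint orbit lies in $X$, as one sees by passing to a subsequence along which the powers $c_j^m$ converge.

Conversely, let $\gamma\in\Gamma$, and choose $m_k\to\infty$ with $c_j^{m_k}\to\gamma_j$ for all $j$. The operators $\psi_l(D)$ are d-mixing by Theorem 1.1. By Baire's theorem, for a residual set of $u$ their joint orbit is dense along the times $m_k$. Letting $\gamma$ run through a countable dense subset of $\Gamma$, we conclude that *for a residual set of $u$, the set of limit points of the joint orbit is exactly $X$.*

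A tuple is *simultaneously hypercyclic*, in the sense of Bernal-González and Jung [4], if the closure of some joint orbit contains the diagonal of $\mathcal H^q$. If all $|c_j|=1$, then $(1,\dots,1)\in\Gamma$, so $X$ contains the diagonal. If some $|c_j|<1$, then $X$ meets the diagonal only at $0$, and the closure of a joint orbit contains only countably many points outside $X$. Hence *nonscalar convolution operators are simultaneously hypercyclic if and only if $\phi_i=c\phi_j$ occurs only with $|c|=1$.*

The results pass to smooth functions. If $\mu$ is a compactly supported distribution on $\mathbb R^n$, then $\phi(\lambda)=\langle\mu,e_{-\lambda}\rangle$ is a symbol. The restriction map $\mathcal H\to C^\infty(\mathbb R^n)$ has dense range and carries $\phi(D)$ to convolution with $\mu$. Thus convolutions with $\mu_1,\dots,\mu_q$ are d-mixing and d-frequently hypercyclic on $C^\infty(\mathbb R^n)$ whenever no two of $\delta_0,\mu_1,\dots,\mu_q$ are proportional. As in Theorem 1.1, this condition is necessary even for d-hypercyclicity.

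There is also a Banach space version, because Theorem 2.1 and Lemmas 3.1 and 3.2 hold for entire functions of any growth. Let $n=1$, let $Y$ be $c_0$ or $\ell^p$ with $1\le p<\infty$, and let $S$ be the backward shift on $Y$. Take $\rho$ and $\sigma$ as in the proof of Theorem 1.3, and let $s>\sigma$. The map $f\mapsto(f^{(k)}(0)s^{-k})_{k\ge0}$ embeds $E_\sigma$ continuously in $Y$ and carries $D$ to $sS$. The images of the polynomials are dense in $Y$. So is the span of the images of the $e_\lambda$, $\lambda\in\Lambda$, since the set $\Lambda$ of Lemma 3.2 has an accumulation point in $|\lambda|<s$. The proofs of Theorems 1.1 and 1.3 therefore apply with $Y$ in place of $\mathcal H$. They show that *if $\phi_1,\dots,\phi_q$ are entire and no two of $1,\phi_1,\dots,\phi_q$ are proportional, then $(\phi_1(sS),\dots,\phi_q(sS))$ is d-mixing and d-frequently hypercyclic on $Y$ for all large $s$.* Some restriction on $s$ is needed. For example, $(2S,2S^2)$ is not d-hypercyclic, since $\|(2S^2)^my\|\le\|(2S)^my\|$.

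Finally, let $n=1$, and suppose that the symbols in Theorem 1.3 have real coefficients. If $u$ is given by that theorem, then
$$f(z)=\tfrac12\big(u(z)+\overline{u(\bar z)}\big)$$
is a real entire function of exponential type, and it is d-frequently hypercyclic in the space of real entire functions. Let $g_1,\dots,g_q$ be real polynomials whose zeros are simple and lie in $|z|<R$. By Rouché's theorem and symmetry, there is a set of $m$ of positive lower density such that, for every $j$, the function $\phi_j(D)^mf$ has in $|z|<R$ exactly as many real zeros, and exactly as many nonreal zeros, as $g_j$. Thus a single function realizes every prescribed combination of zero counts under the iterates of the $q$ operators. This contrasts with the behavior on polynomials found in [9].
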